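# Age of information is within a factor of two of optimal for remote estimation of Gaussian sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Age-optimal samplers minimize estimation error among samplers that do not look at the signal. We bound what this restriction costs. For every linear Gaussian source, stable or not, and every stop-and-wait channel with erasures and random two-way delay, the best age-threshold policy costs less than twice as much as any signal-aware sampler with a jointly designed estimator. Here cost is mean squared error plus a price per packet. Our factor is the value $\kappa_*\in(1.937,1.999)$ of a one-dimensional control problem. It improves to $1+O(d^{-1/2})$ for sources of effective dimension $d$. For arbitrary time-varying Gaussian sources on an ideal link, we show that the worst-case advantage of looking at the signal is exactly $\kappa_*$.

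## 1. Introduction

Pan, Bedewy, Sun and Shroff [1] study remote estimation of a vector diffusion over an unreliable channel with random two-way delay. If the sampling times are independent of the signal, the mean squared error (MSE) is a function of the age of information. They show that an age-threshold policy is optimal in that class.

The underlying goal, however, is small estimation error, and a sensor can look at its signal. How far can the age-optimal policy be from the true optimum?

**Previous results.**

- For a scalar Wiener process on an ideal link, threshold sampling has one third of the MSE of periodic sampling at the same rate (Åström and Bernhardsson [2]).
- With random delay, optimal signal-aware samplers are known for scalar Wiener and Ornstein–Uhlenbeck sources [3, 4]. Erasures have been treated for the scalar Wiener source [5]. These works report substantial gains over age-optimal sampling.
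- For vector sources there are dynamic-programming and free-boundary descriptions [6, 7], explicit only in special cases such as integrators.
- The best uniform approximation guarantee I know is the factor **6** of Cogill, Lall and Hespanha [8], for MSE plus a price per packet. It concerns a signal-aware trigger for stable systems on an ideal link, with the estimator fixed in advance.

I know of no earlier bound on the advantage of signal-aware sampling that is uniform over Gaussian sources, even on an ideal link.

**New results.**

1. In the full model of [1], age-threshold policies are within a factor $\kappa_*<2$ of the signal-aware optimum (Theorem 1). On an ideal link these policies are periodic. So for Gaussian noise the factor 6 improves to less than 2, with no trigger and no stability assumption.
2. The factor is $1+O(d^{-1/2})$ in effective dimension $d$, and this order is optimal (Theorem 1).
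3. For time-varying Gaussian sources, any signal-aware sampler can be replaced by a signal-independent schedule. Every sampling probability and every error covariance grows by a factor of at most $\kappa_*$, and this constant is best possible (Theorem 2). Consequences follow for LQG control and multi-source scheduling.

The method is to divide the price of each packet among the future instants that the packet helps to estimate. For a single instant, every Gaussian source then looks like one Brownian motion. The shares resemble the dual variables of lot-sizing linear programs. The rounding in Theorem 2 is systematic sampling [9], used for lot sizing in [10].

## 2. Model and results

Throughout, $Z$ is a standard normal variable, with density $\phi$ and distribution function $\Phi$.

### 2.1 The constant

Suppose that a Brownian motion $W$ may be sampled at times $s\in\{1/n,\dots,1\}$. A sample at time $s$ costs $s$, and at the end we pay the squared error in estimating $W_1$.

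Write $v=1-s$ for the remaining variance and $x$ for the current error. The dynamic program starts from $V_n(0,x)=\min(x^2,1)$. For $i/n<v\le (i+1)/n$, put $C(x)=\mathbb E V_n(i/n,\,x+\sqrt{v-i/n}\,Z)$ and

$$
V_n(v,x)=\begin{cases}C(x),& v<(i+1)/n,\\ \min\{C(x),\,C(0)+1-v\},& v=(i+1)/n.\end{cases}\tag{1}
$$

Gaussian averaging preserves order. The minimization step preserves order and only decreases a function. Hence $V_{2n}\le V_n$. With $n$ running over powers of two, define

$$\gamma_n=V_n(1,0),\qquad \gamma_*=\lim_n\gamma_n,\qquad \kappa_*=1/\gamma_* .$$

**Proposition 1.** $1.937<\kappa_*<1.999$.

### 2.2 Erasures and two-way delay

**Source.** As in [1], the source $O_t$ and the receiver's side observation $B_t$ satisfy

$$dO_t=-\Theta O_t\,dt+\Sigma\,dW_t,\qquad dB_t=HO_t\,dt+R^{1/2}dW'_t .$$

Here $W,W'$ are independent vector Brownian motions, $O_0$ is known, and $R\succ0$. The other matrices are arbitrary, and $H=0$ is allowed.

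We also allow *slotted time*, with $O_{t+1}=FO_t+\Sigma w_{t+1}$ and time-invariant linear observations in white Gaussian noise. Then all times are integers, and $\int_a^b$ means the sum over $a\le t<b$.

Let $\mathcal F_t$ be generated by all the noise up to time $t$, and $\mathcal B_t$ by the side observations up to time $t$. Then

$$\operatorname{Cov}(O_t\mid\mathcal F_s\vee\mathcal B_t)=N(t-s),\qquad s\le t,$$

where $N$ is the Kalman covariance started from $N(0)=0$. It is nondecreasing, and continuous in continuous time. The age penalty is $p=\operatorname{tr}N$.

**Channel.** Packet $j$ is sent at time $S_j$, has forward delay $Y_j$, and is erased with probability $\alpha<1$. Its ACK or NACK reaches the sampler at $A_j=S_j+Y_j+X_j$. The forward delays, feedback delays and erasure marks are independent i.i.d. sequences with finite means, independent of the source. Packet 0 is sent at time 0 and succeeds. Let $\mathcal C_j$ be generated by an independent random seed and the channel variables of packets $0,\dots,j$.

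**Policies.** Each $S_j\in[A_{j-1},\infty]$ is a stopping time of $(\mathcal F_t\vee\mathcal C_{j-1})_t$, and finitely many packets are sent in bounded time.

While packet $i$ is the latest one delivered, the estimate is $\hat O_t=\hat O^i_t$. This may be any measurable function of $t$, $\mathcal C_i$, the noise path up to $S_i$, and the side observations up to $t$.

Thus a packet may carry the whole history, and the estimator may exploit the fact that nothing further has been delivered. As in [1], it does not use the timing of erased packets (see Section 7).

Let $n(T)=\#\{j\ge1:S_j<T\}$. For a price $c\ge0$, the cost of a policy is

$$J=\limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^T|O_t-\hat O_t|^2dt+c\,n(T)\Big].$$

**Age-threshold policies.** These are the policies of [1]. After an ACK, wait until the age is at least $h$ and then send. After a NACK, send a fresh sample at once. Estimate by the Kalman filter.

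Let $Y'_j$ be the time from sending packet $j$ to the next delivery if there is no further waiting:

$$Y'_j=Y_j\ \text{ if $j$ succeeds},\qquad Y'_j=Y_j+X_j+Y'_{j+1}\ \text{ otherwise}.\tag{2}$$

Let $Y,X,Y'$ be independent copies of $Y_1,X_1,Y_1'$, and put $a=Y+X$. We assume that threshold policies have finite cost, that is,

$$\mathbb E\int_0^{u+a+Y'}p(t)\,dt<\infty\quad\text{for every }u.$$

Define

$$q(u)=\mathbb E\,p(u+Y'),\quad c'=\frac c{1-\alpha},\quad C_0=c'+\mathbb E\int_Y^{a+Y'}p(t)\,dt,\quad L=\mathbb E[X+Y'].$$

By the renewal–reward theorem, threshold $h$ has cost

$$J_h=\frac{C_0+\mathbb E\int_a^{\max(a,h)}q(u)\,du}{L+\mathbb E(h-a)_+}.\tag{3}$$

Let $J_{\rm age}$ be the infimum of $J_h$ over thresholds with positive denominator.

Call a covariance matrix $\Gamma$ *$d$-spread* if $\operatorname{tr}\Gamma\ge d\,\|\Gamma\|_{\rm op}$.

**Theorem 1.**

**(a)** Every policy satisfies $J_{\rm age}\le\kappa_*J$.

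**(b)** Suppose $d\ge4$ and $N(u')-N(u)$ is $d$-spread for all $u<u'$. Then every policy satisfies
$$(1-d^{-1/2}-d^{-1})\,J_{\rm age}\le J.$$

**(c)** The constant in (a) cannot be lowered below $1.937$ in slotted time, or below $\sqrt3$ in continuous time. In slotted time, the order $d^{-1/2}$ in (b) is optimal.

The hypothesis of (b) holds, for example, for $d$ independent copies of any source sent in common packets.

**Corollary 1 (rate constraints).** Suppose a policy has long-run MSE at most $D$ and sampling rate at most $f$. For every $\varepsilon>0$, some mixture of age-threshold policies has MSE at most $\kappa_*D+\varepsilon$ and rate at most $\kappa_*f+\varepsilon$.

### 2.3 Arbitrary Gaussian sources

Let $\mathcal F_0\subset\dots\subset\mathcal F_T$ be generated by jointly Gaussian variables, together with an independent seed in $\mathcal F_0$. No stationarity or Markov property is assumed.

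A sampler decides, in an adapted way, whether to send at each time $s=1,\dots,T$. A packet sent at $s$ reveals $\mathcal F_s$, and there is a free packet at time 0. Let $r_s$ be the probability of sending at $s$.

A *task* consists of a time $t$, a target vector $\xi$, and side information $\mathcal B$, all jointly Gaussian with the source. An *estimator* outputs some $\mathcal F_s\vee\mathcal B$-measurable value $\hat\xi_s$ whenever the last packet up to $t$ was sent at $s$. Every function of the packets, their timing and the side information has this form.

**Theorem 2.** For every sampler there is a random schedule, independent of the source and determined by $(r_s)$ alone, such that:

1. It sends at time $s$ with probability at most $\kappa_*r_s$.
2. For every task and every estimator $\hat\xi$ for the original sampler, the conditional mean $\tilde\xi$ under the new schedule satisfies
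$$\mathbb E(\xi-\tilde\xi)(\xi-\tilde\xi)^{\mathsf T}\preceq\kappa_*\,\mathbb E(\xi-\hat\xi)(\xi-\hat\xi)^{\mathsf T}.$$

The statement is false with any constant smaller than $\kappa_*$, even for a scalar random walk.

**Corollary 2 (control).** Consider a finite-horizon LQG problem, possibly time-varying. A sensor observes noisy outputs, the controller observes only packets, and a packet at time $t$ costs $c_t\ge0$. The best deterministic schedule with certainty-equivalent control costs at most $\kappa_*$ times as much as any jointly designed trigger and controller.

**Corollary 3 (scheduling).** Consider independent Gaussian sources, each with a receiver that sees only that source's packets. Let a central scheduler observe all the sources and send at most $m$ packets per slot. Then some signal-independent random schedule sends at most $4m$ packets in every slot and satisfies part 2 of Theorem 2 for every source.

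## 3. Certificates

Fix $1\le d\le m$. A *$\gamma$-certificate* for $(\mathbb R^m,d)$ is a bounded Borel function $V$ on $[0,\infty)\times\mathbb R^m$ with the following properties.

- **(V1)** $V(0,x)\le\min(|x|^2,1)$, and $V(v,x)=\gamma$ for $v\ge1$.
- **(V2)** $V(v,x)\le\mathbb EV(v',x+G)$ whenever $G$ is centered Gaussian with $d$-spread covariance and $\mathbb E|G|^2=v-v'$.
- **(V3)** $0\le V(v,x)-V(v,0)\le(1-v)_+$.

Taking $v'=0$ in (V2) and using (V1) gives

$$V(v,0)\le\min(v,1).\tag{4}$$

**Lemma 1.** There is a $\gamma_*$-certificate for $(\mathbb R,1)$.

*Proof.* Gaussian averaging preserves the class of even functions that are nondecreasing in $|x|$. So does the minimization in (1). Hence each $V_n(v,\cdot)$ is minimal at 0, and $V_n(1,\cdot)\equiv\gamma_n$.

At a grid point, the oscillation of $V_n(v,\cdot)$ is at most $1-v$. Averaging does not increase oscillation, so elsewhere it is at most $1-v+1/n$. By construction, $V_n$ satisfies (V2) on $[0,1]$.

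Put $V=\lim_nV_n$ for $v\le1$ and $V=\gamma_*$ for $v>1$. Properties (V1) and (V3) follow, and bounded convergence gives (V2) on $[0,1]$. For $v'\le1<v$, split $G$ into independent parts of variances $v-1$ and $1-v'$ and condition on the first. ∎

**Lemma 2.** For $d\ge4$ there is a $(1-\lambda)$-certificate for $(\mathbb R^m,d)$, where $\lambda=d^{-1/2}+d^{-1}$.

*Proof.* Let $w=2/\sqrt d\le1$. Define

$$\eta(z)=\frac{(1+w-z)^2}{4w}\ \text{ if }|z-1|\le w,\qquad \eta(z)=(1-z)_+\ \text{ otherwise}.$$

Then $\eta'$ is Lipschitz, $\eta(0)=1$, and $(1-z)_+\le\eta(z)\le1$ for $z\ge0$.

With $s=1-v$, set $V(v,x)=1-s\,\eta(|x|^2/s)-\lambda v$ for $v<1$, and $V=1-\lambda$ for $v\ge1$. Properties (V1) and (V3) are immediate.

For (V2), realize $G$ as the increment of a Brownian motion with covariance rate $\Gamma$, where $\operatorname{tr}\Gamma=1$ and $\|\Gamma\|_{\rm op}\le1/d$. With $z=|x|^2/s$,

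$$\Big(\partial_s+\tfrac12\operatorname{tr}(\Gamma\nabla^2)\Big)\big[s\,\eta(z)\big]\le\eta+(1-z)\eta'+\frac{2z}{d}\eta''.$$

The right side vanishes for $|z-1|>w$. For $|z-1|<w$ it equals

$$\frac{w^2-(1-z)^2}{4w}+\frac{z}{wd}\le\frac w4+\frac{1+w}{wd}=\lambda .$$

Itô's formula, after mollification, gives (V2) for $v<1$. Since $V(v,\cdot)\to1-\lambda$ uniformly as $v\uparrow1$, it also holds at $v=1$. For $v>1$, split $G$ as in Lemma 1. ∎

## 4. Proof of Theorem 2 and its corollaries

Write $\gamma=\gamma_*$, which is positive by Section 6. Let $V$ be the certificate of Lemma 1. By taking linear functionals, it suffices to treat scalar $\xi$.

For $0\le s\le t$, put

$$\mathcal G_s=\mathcal F_s\vee\mathcal B,\qquad M_s=\mathbb E[\xi\mid\mathcal G_s],\qquad v_s=\operatorname{Var}(\xi\mid\mathcal G_s).$$

The $v_s$ are deterministic and nonincreasing. The increment $M_s-M_{s-1}$ is centered Gaussian with variance $v_{s-1}-v_s$, and is independent of $\mathcal G_{s-1}$.

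**A lower bound for every sampler.** We claim that for $0<b\le v_0$,

$$\mathbb E(\xi-\hat\xi)^2\ge\gamma b-\sum_{s=1}^tr_s(b-v_s)_+.\tag{5}$$

Scale so that $b=1$. Let $\sigma(s)$ be the last sending time up to $s$, and put $Q_s=V(v_s,M_s-\hat\xi_{\sigma(s)})$. Since $v_0\ge1$, we have $Q_0=\gamma$.

By (V3), changing the estimate at time $s$ lowers $V$ by at most $(1-v_s)_+$. Together with (V2), this gives

$$\mathbb EQ_s\ge\mathbb EV(v_s,M_s-\hat\xi_{\sigma(s-1)})-r_s(1-v_s)_+\ge\mathbb EQ_{s-1}-r_s(1-v_s)_+ .$$

Finally, (V2) with $G=\xi-M_t$ and (V1) give $\mathbb EQ_t\le\mathbb E(\xi-\hat\xi)^2$. This proves (5).

Let $\rho(w)=\sum\{r_s:1\le s\le t,\ v_s\le w\}$. The right side of (5) equals $\int_0^b(\gamma-\rho(w))\,dw$. Since $\rho$ is nondecreasing, optimizing over $b$ yields

$$\mathbb E(\xi-\hat\xi)^2\ge\gamma\int_0^{v_0}\big(1-\kappa_*\rho(w)\big)_+dw.\tag{6}$$

**The schedule.** Let $R_s=\kappa_*(r_1+\dots+r_s)$, and let $\omega$ be uniform on $[0,1)$. Send at time $s$ if $(R_{s-1},R_s]$ meets $\omega+\mathbb Z$. This has probability at most $\kappa_*r_s$.

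The resulting MSE is $\mathbb Ev_{\tilde\sigma}$, where $\tilde\sigma$ is the last scheduled time up to $t$. Fix $w<v_0$. Then $v_{\tilde\sigma}>w$ exactly when the schedule misses $\{1\le s\le t:v_s\le w\}$. That set is an interval, so it is missed with probability $(1-\kappa_*\rho(w))_+$. Hence $\mathbb Ev_{\tilde\sigma}$ equals the integral in (6), which proves part 2.

**Optimality.** Take the source $W_{i/n}$, $i=1,\dots,n$, and the target $W_1$. Use the sampler that follows the minimizing choices in (1), and that sends at the last step if the squared error exceeds 1. Estimate by the last sample. Then

$$\mathrm{MSE}+\sum_i\frac in\,r_i=\gamma_n .$$

For a signal-independent schedule the same quantity is at least 1, because a last sample at step $i$ has price $i/n$ and leaves error $1-i/n$. So any valid constant is at least $1/\gamma_n$ for every $n$. ∎

*Proof of Corollary 2.* By the usual completion of squares, the control cost of any causal policy is

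$$J_0+\sum_t\mathbb E|\Lambda_t^{1/2}(u_t+L_tx_t)|^2,$$

where $J_0\ge0$, the weights $\Lambda_t\succeq0$ and the LQR gains $L_t$ do not depend on the policy.

Write $x_t=x_t^0+x_t^u$, where $x^0$ is the uncontrolled state and $x^u_t$ is linear in past controls. By induction on $t$, the sensor's actions are adapted to the filtration of the uncontrolled outputs. Thus $-\Lambda_t^{1/2}(u_t+L_tx_t^u)$ is an estimator of the Gaussian target $\Lambda_t^{1/2}L_tx_t^0$.

Under a signal-independent schedule, certainty-equivalent control makes this estimator the conditional mean. Apply Theorem 2, sum over $t$, and choose a realization of the schedule that is no worse than average. ∎

*Proof of Corollary 3.* We use the rounding of Shmoys and Tardos [11]. For each source $k$, lay intervals of lengths $2\kappa_*r_{k,1},2\kappa_*r_{k,2},\dots$ end to end. Cut the result into unit windows, the last possibly shorter.

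The overlaps define a fractional assignment of windows to slots. Each window has total at most 1, and each slot has total at most $2\kappa_*m<4m$. The bipartite assignment polytope is integral. So there is a random integral assignment with these marginals in which each window takes at most one slot and each slot takes at most $4m$ windows. Send each source in the slots taken by its windows.

Consider a time interval of total probability mass $\rho$ for one source. It either contains a full window or meets at most two windows. Hence it overlaps some window by at least $\min(1,\kappa_*\rho)$, and is missed with probability at most $(1-\kappa_*\rho)_+$. Now apply (6) to each source, using the joint filtration of all the sources. ∎

## 5. Proof of Theorem 1

Rounding is unavailable here, because stop-and-wait may forbid faster sampling. We instead compare every policy directly with (3).

Parts (a) and (b) are proved together by dividing $O_t$ into *blocks* $O^k_t$.

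- For (a), the blocks are the scalar coordinates, and we use Lemma 1.
- For (b), the only block is the whole vector, and we use Lemma 2. The case $N\equiv0$ is trivial.

Let $V$ be the corresponding $\gamma$-certificate. Let $p_k$ be the trace of the $k$-th diagonal block of $N$, so that $p=\sum_kp_k$. We must show that $J\ge\gamma J_{\rm age}$.

### 5.1 A stopping inequality

**Lemma 3.** Let $e_t=O_t^k-\hat O_t$, where $\hat O$ is a measurable process adapted to $(\mathcal B_t)$. Let $a,y,b\ge0$ be constants, with $p_k(u)\ge b$ for all large $u$. For every bounded $(\mathcal F_t)$-stopping time $\tau\ge a$,

$$\mathbb E\int_a^\tau\big(\gamma b-\min(|e_{u+y}|^2,b)\big)du\le\int_a^\infty\big(b-p_k(u+y)\big)_+du+(1-\gamma)ba.$$

*Proof.* The case $b=0$ is trivial, so scale to $b=1$. The left integrand is bounded and the right side does not involve $\tau$. By approximating $\tau$ from above, we may assume that it takes finitely many values.

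Put $\pi(u)=p_k(u+y)$ and

$$g(v)=(1-v)_++V(v,0)-\gamma.$$

The function $g$ is bounded and vanishes for $v\ge1$. By (4), $g\le1-\gamma$.

Fix $u\ge a$ and let $t=u+y$. For $0\le s\le t$, define

$$\mathcal G_s=\mathcal F_s\vee\mathcal B_t,\qquad M_s=\mathbb E[O^k_t\mid\mathcal G_s]-\hat O_t .$$

For $s<s'$, the increment $M_{s'}-M_s$ is centered Gaussian and independent of $\mathcal G_s$. Its covariance is the $k$-th block of $N(t-s)-N(t-s')$. By (V2), the process $V(p_k(t-s),M_s)$ is a bounded submartingale.

Stop it at $\tau$ if $\tau\le u$, and at $t$ otherwise. Optional sampling, (V1) and (V3) give

$$V(\pi(u),0)\le\mathbb E\big[\min(|e_t|^2,1)\mathbf 1_{\tau>u}\big]+\mathbb E\big[(\gamma+g(\pi(u-\tau)))\mathbf 1_{\tau\le u}\big].$$

Equivalently,

$$\mathbb E\big[(\gamma-\min(|e_{u+y}|^2,1))\mathbf 1_{\tau>u}\big]\le(1-\pi(u))_+-g(\pi(u))+\mathbb E\big[g(\pi(u-\tau))\mathbf 1_{\tau\le u}\big].$$

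Integrate over $u\ge a$. The function $g\circ\pi$ has bounded support and $\tau\ge a$. So the last two terms contribute

$$-\int_a^\infty g\circ\pi+\int_0^\infty g\circ\pi=\int_0^ag\circ\pi\le(1-\gamma)a.\qquad∎$$

### 5.2 Choice of levels

Fix $0<\beta<J_{\rm age}$. It suffices to show that $J\ge\gamma\beta$.

Letting $h\to\infty$ in (3) gives $J_{\rm age}\le\sup q$. So $h=\min\{u\ge0:q(u)\ge\beta\}$ exists. For this $h$, the inequality $J_h\ge\beta$ reads

$$C_0-\beta L-\mathbb E\int_a^\infty(\beta-q(u))_+du\ge0.\tag{7}$$

If the denominator in (3) vanishes, (7) reduces to $C_0\ge0$ and still holds.

Define levels $b_k(y)$ as follows.

- If $h=0$, let $b_k(y)=\theta p_k(y)$.
- If $h>0$ in continuous time, let $b_k(y)=p_k(h+y)$.
- If $h>0$ in slotted time, let $b_k(y)=\theta p_k(h+y)+(1-\theta)p_k(h-1+y)$.

Choose $\theta\in[0,1]$ so that $\mathbb E\sum_kb_k(Y')=\beta$. In the second case this identity holds by continuity of $q$.

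For every $k$ and $y$, the difference $b_k(y)-p_k(u+y)$ is nonnegative for $u<h$ and nonpositive for $u\ge h$. Therefore

$$\mathbb E\sum_k\big(b_k(Y')-p_k(u+Y')\big)_+=(\beta-q(u))_+.\tag{8}$$

Two bounded functions, both decreasing to zero, will control the end of the horizon:

$$\varepsilon_1(w)=\mathbb E\int_Y^{a+Y'}p(t)\mathbf 1_{t\ge w}\,dt,\qquad\varepsilon_2(w)=\mathbb E\sum_kb_k(Y')\mathbf 1_{Y'\ge w}.$$

### 5.3 One epoch

Fix a policy with $J<\infty$ and a horizon $T$. Consider a successful packet $i$ with $S_i<T$. Condition on its success, on $\mathcal C_{i-1}$, and on the noise up to $S_i$. Expectations in this subsection are conditional on these data.

Move the time origin to $S_i$, and let $T'$ be the remaining horizon. By the strong Markov property, the source restarts from a known state. It is driven by fresh noise that is independent of all channel variables.

Let $i^+$ be the next index whose mark is "success", whether or not that packet is ever sent. Put

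$$a=Y_i+X_i,\qquad\tau=S_{i^+}\in[a,\infty],\qquad e_t=O_t-\hat O^i_t.$$

The set of idle times before the horizon is

$$I=[0,T')\cap\bigcup_{i<j\le i^+}[A_{j-1},S_j).$$

Packet $i$ is the latest one delivered during $[Y_i,\tau+Y_{i^+})$. Let $K_i$ be the integral of $|e_t|^2$ over the part of this period before $T'$. By (2), the period is the disjoint union of

$$[Y_i,\ a+Y'_{i+1})\qquad\text{and}\qquad[A_{j-1}+Y'_j,\ S_j+Y_j'),\quad i<j\le i^+ .$$

**The first interval.** It depends only on channel variables. Given those variables, $\hat O^i_t$ is a function of the side observations, so the conditional mean of $|e_t|^2$ is at least $p(t)$. This interval therefore contributes at least $C_0-c'-\varepsilon_1(T')$ to $\mathbb EK_i$.

**The other intervals.** The event $\{j\le i^+,\ A_{j-1}\le u<S_j\}$ and the process $e$ are determined by the noise and $\mathcal C_{j-1}$. The delay $Y'_j$ is independent of these. Let $\nu$ be the law of $Y'$. By Tonelli's theorem, these intervals contribute

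$$\mathbb E\int_I\int|e_{u+y}|^2\mathbf 1_{u+y<T'}\,\nu(dy)\,du\ \ge\ \mathbb E\int_I\big(\ell_u-\varepsilon_2(T'-u)\big)du,$$

where

$$\ell_u=\int\sum_k\min\big(|e^k_{u+y}|^2,b_k(y)\big)\,\nu(dy)\in[0,\beta].$$

Let $\tau'=\max(a,\min(\tau,T'))$. Given all channel variables, this is a bounded stopping time. Apply Lemma 3 for each $k$ and each fixed $y$, with $b=b_k(y)$. Sum over $k$, integrate against $\nu$, and use (8):

$$\mathbb E\int_a^{\tau'}(\gamma\beta-\ell_u)\,du\le\mathbb E\int_a^\infty(\beta-q)_++(1-\gamma)\beta\,\mathbb Ea.$$

The set $[a,\tau')\setminus I$ is covered by round trips of erased packets. Its measure is at most $Y'_{i+1}-Y_{i^+}$. On it we have $\gamma\beta-\ell_u\ge-(1-\gamma)\beta$. Since $\mathbb E[a+Y'_{i+1}-Y_{i^+}]=L$, it follows that

$$\mathbb E\int_I(\gamma\beta-\ell_u)\,du\le\mathbb E\int_a^\infty(\beta-q)_++(1-\gamma)\beta L.\tag{9}$$

The same covering gives

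$$\mathbb E\min(\tau,T')\le L+\mathbb E|I|.\tag{10}$$

Add the two contributions and use (9), then (7) and (10):

$$
\begin{aligned}
\mathbb EK_i+c'+\varepsilon_1(T')+\mathbb E\int_I\varepsilon_2(T'-u)\,du
&\ge C_0+\gamma\beta\,\mathbb E|I|-\mathbb E\int_a^\infty(\beta-q)_+-(1-\gamma)\beta L\\
&\ge\gamma\beta\,(L+\mathbb E|I|)\\
&\ge\gamma\beta\,\mathbb E\min(\tau,T').
\end{aligned}\tag{11}
$$

### 5.4 Summing over epochs

Sum (11) over the successful packets sent before $T$, and take expectations.

- The lengths $\min(\tau,T')$ add up to $T$.
- Each erasure mark is independent of that packet's sending time. So the expected number of epochs is $1+(1-\alpha)\mathbb En(T)$, and the terms $c'$ total $c'+c\,\mathbb En(T)$.
- The idle sets are disjoint, so the $\varepsilon_2$ terms total at most $\int_0^T\varepsilon_2(T-u)\,du=o(T)$.
- If $X=Y=0$ almost surely, then $\varepsilon_1=0$. Otherwise, sending times are separated by i.i.d. round trips that are not almost surely zero. The expected number of packets in a unit interval is then uniformly bounded. So the $\varepsilon_1$ terms total $O\big(\sum_{j\le T}\varepsilon_1(j)\big)=o(T)$.

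Consequently,

$$\mathbb E\int_0^T|O_t-\hat O_t|^2dt+c\,\mathbb En(T)\ge\gamma\beta T-o(T).$$

Letting $\beta\uparrow J_{\rm age}$ proves (a) and (b).

### 5.5 Part (c) and Corollary 1

Take an ideal link and no side information. In slotted time, let the $O_t$ be i.i.d. standard Gaussian vectors in $\mathbb R^d$, and let $c=d$. Every threshold has cost $J_h=d$. Sending exactly when $|O_t|^2>d$ costs $\mathbb E\min(\chi_d^2,d)$.

For $d=1$ this is $1-\sqrt{2/(\pi e)}=0.51605\ldots$, giving a ratio above $1.937$. For large $d$, the central limit theorem gives $d-(1+o(1))\sqrt{d/\pi}$.

In continuous time, take a standard Wiener process. Periodic sampling costs $\min_h(h/2+c/h)=\sqrt{2c}$. Threshold sampling [2] costs $\min_h(h/6+c/h)=\sqrt{2c/3}$. This proves (c). ∎

*Proof of Corollary 1.* Write $J_h=D_h+cf_h$. Let $\mathcal K$ be the closed convex hull of the sets $(D_h,f_h)+[0,\infty)^2$.

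Suppose $(\kappa_*D,\kappa_*f)\notin\mathcal K$. Then a linear functional with nonnegative coefficients strictly separates it from $\mathcal K$. The first coefficient is positive because $f_h\to0$ as $h\to\infty$. So for some $c\ge0$ we have $\kappa_*(D+cf)<J_{\rm age}$, contradicting Theorem 1(a). ∎

## 6. Proof of Proposition 1

Since $\gamma_*\le\gamma_1=\mathbb E\min(Z^2,1)=0.51605\ldots$, we have $\kappa_*>1.937$.

For the other bound we construct a subsolution of (1). Notation in this section is local. For $0\le s\le1$, put

$$f(s,x)=\mathbb E\big(1-(x+\sqrt{1-s}\,Z)^2\big)_+,\qquad A(s)=\frac1{50\sqrt{1+20s}},\qquad B(s)=\frac{1+20s}{10},$$

$$K(s,x)=f(s,x)+A(s)e^{x^2/B(s)}.$$

A Gaussian integral shows that $K(s,x)=\mathbb EK(s',x+\sqrt{s'-s}\,Z)$ for $s\le s'$. We will prove

$$K(s,0)-K(s,x)\le s\qquad\text{for all }s\in[0,1],\ x\in\mathbb R.\tag{12}$$

Assume (12), and let $\underline V(v,x)=1+A(1)-K(1-v,x)$. This function is at most $\min(x^2,1)$ at $v=0$. It evolves exactly by Gaussian averaging, and by (12) the minimization in (1) leaves it unchanged. By induction, $V_n\ge\underline V$. Hence

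$$\gamma_*\ge\underline V(1,0)=1-\sqrt{\frac2{\pi e}}-\frac1{50}\Big(1-\frac1{\sqrt{21}}\Big)=0.50042\ldots,$$

which gives $\kappa_*<1.999$.

It remains to prove (12). Three convexity facts reduce it to finitely many evaluations.

**First,** with $\sigma=\sqrt{1-s}$, the function

$$k(s)=f(s,0)-s=\mathbb E\big((1-s)Z^2-1\big)_+=2\sigma\phi(1/\sigma)-2s\,\Phi(-1/\sigma)$$

is convex in $s$. Inequality (12) says that $f(s,x)+A(e^{x^2/B}-1)\ge k(s)$.

**Second,** for $a>0$ and $t=1+20s$, the function

$$\ell_a(s)=\min_{y\in\mathbb R}\big[A(e^{y/B}-1)-ay\big]=\frac{at}{10}\Big(1-\ln(5a)-\frac32\ln t\Big)-\frac1{50\sqrt t}$$

is concave in $s$.

**Third,** $y\mapsto f(s,\sqrt y)$ is convex. Indeed, let $s<1$, $x=\sqrt y$ and $U=x+\sigma Z$. Then

$$-\partial_yf(s,\sqrt y)=\frac1x\,\mathbb E\big[U\mathbf 1_{|U|<1}\big]=\mathbb P\big(|xe_1+\sigma Z^{(3)}|<1\big),$$

where $Z^{(3)}$ is standard Gaussian in $\mathbb R^3$. The second equality holds because $|xe_1+\sigma Z^{(3)}|$ has density $\frac u{x\sigma}\big[\phi(\frac{u-x}\sigma)-\phi(\frac{u+x}\sigma)\big]$ on $u>0$. Conditioning on the last two coordinates shows that this probability decreases in $x$.

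### The range $0\le s\le0.15$

The tangent at $y=0$ gives

$$f(s,x)\ge f(s,0)-\mu(s)x^2,\qquad\mu(s)=\mathbb P\big((1-s)\chi_3^2<1\big).$$

The function $\mu$ is increasing. So it suffices to have $s+\ell_a(s)\ge0$ for some $a\ge\mu(s)$. By concavity, only endpoints need checking.

- On $[0,0.004]$ take $a=1/5$, since $\mu(0.004)=0.1997\ldots$. The endpoint values of $s+\ell_a(s)$ are exactly $0$ and $0.0038\ldots$.
- On $[0.004,0.15]$ take $a=1/4$, since $\mu(0.15)=0.2413\ldots$. The endpoint values are $0.0026\ldots$ and $0.0097\ldots$.

### The range $0.15\le s\le1$

Suppose $f(s_1,x)\ge b-ax^2$ for all $x$. Gaussian averaging gives $f(s,x)\ge b-a(x^2+s_1-s)$ for $s\le s_1$. So (12) holds on $[s_0,s_1]$ provided the concave function

$$m(s)=b-a(s_1-s)+\ell_a(s)-k(s)$$

is nonnegative at $s_0$ and $s_1$.

For $s_1=1$ we may take $a=b=0.004$, since $f(1,x)=(1-x^2)_+$.

For $s_1<1$ we use the tangent at $y=x_1^2$. With $\sigma=\sqrt{1-s_1}$, $l=(x_1-1)/\sigma$, $r=(x_1+1)/\sigma$ and $P=\Phi(r)-\Phi(l)$, its coefficients are

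$$a=P-\frac\sigma{x_1}\big(\phi(l)-\phi(r)\big),\qquad b=s_1P+\sigma\big(\phi(l)+\phi(r)\big).$$

These formulas give the following rounded values.

| $[s_0,s_1]$ | $x_1$ | $a$ | $b$ | $k(s_0)$ | $m(s_0)$ | $m(s_1)$ |
|---|---|---|---|---|---|---|
| $[0.86,1]$ | – | 0.00400 | 0.00400 | 0.00192 | 0.0009 | 0.0025 |
| $[0.72,0.86]$ | 1.70 | 0.01543 | 0.05233 | 0.02847 | 0.0038 | 0.0235 |
| $[0.61,0.72]$ | 1.75 | 0.03401 | 0.13361 | 0.07157 | 0.0035 | 0.0304 |
| $[0.51,0.61]$ | 1.65 | 0.06114 | 0.23584 | 0.12322 | 0.0020 | 0.0228 |
| $[0.40,0.51]$ | 1.56 | 0.08196 | 0.31111 | 0.18992 | 0.0020 | 0.0229 |
| $[0.25,0.40]$ | 1.35 | 0.12009 | 0.41192 | 0.29271 | 0.0082 | 0.0223 |
| $[0.15,0.25]$ | 1.00 | 0.16805 | 0.49189 | 0.36678 | 0.0374 | 0.0384 |

All entries in the last two columns are positive. This proves (12) and Proposition 1. ∎

## 7. Scope of the results

**No constant is possible at equal rates.** For the slotted i.i.d. scalar source, send when $|O_t|>z$. As $z\to0$, the MSE is of order $z^3$. A signal-independent sampler with the same rate has MSE of order $z$. A uniform comparison must therefore price the packets or allow extra rate, as Theorem 1 and Corollary 1 do.

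**Erased packets must carry no information.** Otherwise the mere presence of a packet is a noiseless bit. Take the same source with $Y=0$, $X=1$ and $c=0$, so that $J_{\rm age}=\alpha$. Signalling the sign of $O_t$ by presence or absence would give MSE at most $1-2/\pi$. The ratio would then exceed 2 for $\alpha$ near 1.

**What remains open.** The constant in Theorem 2 is exact. For the time-invariant model of Theorem 1, we locate the best constant only in $(1.937,\kappa_*]$ in slotted time and in $[\sqrt3,\kappa_*]$ in continuous time. Both sides of Theorem 1 obey the stop-and-wait rule of [1]. We do not treat policies that send before delayed feedback arrives.
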